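\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\oT}{\overline T}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,n}}
\newcommand{\stratum}{\Omega\mathcal M_{g,n}(\mu)}
\newcommand{\LMS}{\Xi\overline{\mathcal M}_{g,n}(\mu)}
\newcommand{\MSfun}{\mathbf{MS}_\mu}
\newcommand{\MSgrp}{\mathcal{MS}_\mu}

\title[A short construction of the multi-scale compactification]
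{A short construction of the moduli space of multi-scale differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bainbridge, Chen, Gendron, Grushevsky and M\"oller that multi-scale differentials compactify each projectivized stratum of abelian differentials to a complex orbifold with normal crossing boundary.

Once auxiliary simple poles are allowed, the deformations of a multi-scale differential are cut out of a vector bundle by equations that are linear in residues. By the residue theorem, each global residue condition replaces one of the other equations, and the equations that remain are transverse. The finite-dimensional implicit function theorem then gives the boundary charts together with their universal property. Compactness follows by identifying these charts with open subsets of the normalized closure of a graph.
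\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our aim is to prove the main theorem of \cite{BCGGM3} from the residue theorem, the implicit function theorem, and standard facts about stable curves and complex spaces. The theorem concerns the stratum $\stratum$ of abelian differentials with labeled zeros and poles of orders $\mu=(m_1,\dots,m_n)$, where $\sum m_j=2g-2$. It adds the following objects as boundary points.

\begin{df}\label{df:intro}
A \emph{multi-scale differential of type $\mu$} is a stable pointed curve with an enhanced level graph, a compatible twisted differential satisfying the global residue condition (GRC), and a prong-matching at each vertical node. These data are taken modulo the level rotation torus.
\end{df}

Section~\ref{sec:notation} gives the full definition, for families over arbitrary and possibly non-reduced complex spaces. We write $\MSfun$ for the functor of isomorphism classes of such families. The \emph{incidence variety compactification} (IVC) is the closure of $\PP\stratum$ in the projectivized, suitably twisted, Hodge bundle over $\Mbar$.

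\begin{thm}[Main theorem, {\cite[Theorem~1.2]{BCGGM3}}]\label{thm:main}
For every type $\mu$ there exists a complex orbifold $\LMS$ such that:
\begin{enumerate}
\item it contains $\stratum$ as a dense open suborbifold;
\item the complement of $\stratum$ is a divisor with normal crossings;
\item $\CC^*$ acts on it, with compact quotient $\PP\LMS$;
\item its underlying complex space coarsely represents $\MSfun$;
\item this complex space has a forgetful map to the normalization of the IVC.
\end{enumerate}
\end{thm}

\medskip
\paragraph{\bf Earlier proofs}
The proof in \cite{BCGGM3} first builds a topological space from an augmented Teichm\"uller space. It then obtains charts by plumbing with modifying differentials, shows that plumbing is a local homeomorphism, and establishes the universal property by unplumbing, with markings defined on real oriented blowups.

The closest later work is that of Grushevsky, Holmes and M\"oller \cite{GHM}. They cut the space out of the stack of logarithmic rubber differentials of Marcus and Wise \cite{MW} by an algebraic form of the GRC, and prove smoothness by deformation theory, with techniques from \cite{BCGGM2} and \cite{HS}. The passage between rubber and multi-scale differentials is the main result of \cite{CGHMS}. Their theorem also holds in large positive characteristic, which we do not consider. The weaker statement that twisted differentials satisfying the GRC can be smoothed is due to \cite{BCGGM1}, and has other proofs in \cite{HN} and \cite{TT}.

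The present proof uses no result of these papers. It needs neither Teichm\"uller theory, plumbing of differentials, period coordinates, nor logarithmic geometry. Its only deformation argument is one explicit first-order construction on a smooth curve.

\medskip
\paragraph{\bf Auxiliary poles and the local equations}
Apart from the GRC, a family of multi-scale differentials is a trivialization of a line bundle $\cL$ on the underlying curves. Take a sufficiently positive reduced divisor $D$ of degree $k$. The sections of $\cL(D)$ form a vector bundle, and the sections of $\cL$ are those whose $k$ residues along $D$ vanish. At the boundary these $k$ equations are in general not transverse. The GRC seems only to add further equations, but by the residue theorem each of them makes one of the old equations redundant. We are left with $k$ equations, or $k-1$ if $\mu$ has no poles. They are transverse because, to first order, residues can be varied freely subject to the residue theorem. This gives the charts and their universal property in one step (Section~\ref{sec:local}).

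\medskip
\paragraph{\bf From the charts to the moduli space}
On the stratum, record the ratios of the values of the differential at the points of $D$. The normalized closure of the graph of these ratios is Hausdorff, and it is proper over the deformation space of the curve. In Section~\ref{sec:global} we show that our charts are exactly its local pieces. The only limits we have to compute are those along holomorphic discs.

\medskip
\paragraph{\bf Sources of the ideas}
The objects and the functor are those of \cite{BCGGM3}. Our graph closure is a variant of the orderly blowup, which describes the moduli space there after it has been constructed. The bundle $\cL$ is a coordinate version of the twisted canonical bundle of \cite{MW,CGHMS}, and counting equations for twisted canonical divisors goes back to \cite{FP}. The independent global residue conditions are counted in \cite[Section~6]{BCGGM2}. The functions \eqref{eq:C} are those used in \cite{GHM}, and M\"oller and Prado \cite{MP} show that the local equations of the space without GRC are products of level parameters and such functions. Lemma~\ref{lm:submersion} extends, by the same idea, Sauvaget's observation \cite{Sa} that the residue map of a stratum is a submersion. Lemma~\ref{lm:coords} is well known, see \cite{Ka}, and the last step of the construction follows Vistoli \cite{Vi}.

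%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and background}\label{sec:notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section recalls the definitions of \cite{BCGGM3} and lists the standard facts that we use.

\subsection{Strata and the IVC}
We assume $2g-2+n>0$. Put $\delta=1$ if all $m_j\ge0$ and $\delta=0$ otherwise, and let $d=2g-3+n+\delta$. A marked point $z_j$ with $m_j<0$ is called a \emph{marked pole}. For a family $\pi\colon\cX\to B$ of stable pointed curves let
\[
\omega_\mu=\omega_{\cX/B}\Bigl(-\sum_j m_jz_j\Bigr),\qquad
\EE=\pi_*\,\omega_{\cX/B}\Bigl(-\sum_{m_j<0}m_jz_j\Bigr).
\]
Then $\EE$ is a vector bundle, and $\omega_\mu$ has degree zero on the fibers. The stratum $\PP\stratum$ is the closed algebraic substack of $\PP\EE|_{\mathcal M_{g,n}}$ formed by the sections of $\omega_\mu$. The IVC is its closure in $\PP\EE$ over $\Mbar$.

\subsection{Enhanced level graphs and level rotation tori}\label{sec:tori}
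An \emph{enhanced level graph} $\Gamma$ is the dual graph of a stable pointed curve $X$, together with a surjective function $\ell$ from its vertices to $\{0,-1,\dots,-N\}$ and an integer $\kappa_e\ge1$ for each vertical edge $e$. Here an edge is \emph{vertical} if its ends have different levels and \emph{horizontal} otherwise. We write $E^v$ for the set of vertical edges and $H$ for the number of horizontal ones. The ends of $e$ are named $e^\pm$ so that $\ell(e^-)\le\ell(e^+)$, with an arbitrary choice if $e$ is horizontal. Symbols such as $\Gamma_{>i}$, $X_{\le i}$ and $X_{(i)}$ denote the subgraphs and subcurves on the indicated levels.

Given $s_{-1},\dots,s_{-N}$ and levels $j\le i$, we write
\[
s_{j,i}=s_js_{j+1}\cdots s_{i-1},\qquad s_{i,i}=1 .
\]
The \emph{level rotation torus} $T_\Gamma$ is the identity component of the group
\begin{equation}\label{eq:torus}
\bigl\{(s_i,f_e)\in(\CC^*)^N\times(\CC^*)^{E^v}:\ f_e^{\kappa_e}=s_{\ell(e^-),\ell(e^+)}\ \text{for all } e\in E^v\bigr\},
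\end{equation}
and $\oT_\Gamma$ is the normalization of its closure in $\CC^N\times\CC^{E^v}$.

Say that $e$ \emph{crosses} $i$ if $\ell(e^-)\le i<\ell(e^+)$. Since $\Gamma$ is connected, each level $i<0$ is crossed by some edge. Let $a_i$ be the least common multiple of the $\kappa_e$ over these edges. The formulas
\[
s_i=t_i^{a_i},\qquad f_e=\prod_{i\,:\,e\text{ crosses }i}t_i^{a_i/\kappa_e}
\]
define an isogeny $(\CC^*)^N\to T_\Gamma$, whose kernel we call $K_\Gamma$. The normal variety $\CC^N/K_\Gamma$ maps finitely and birationally to the closure of $T_\Gamma$, so
\[
\oT_\Gamma=\CC^N/K_\Gamma .
\]
Thus the origin $0$ is the only point of $\oT_\Gamma$ where all $s_i$ vanish, and $T_\Gamma$ is the locus where no $f_e$ vanishes. For fixed $i$ the integers $a_i/\kappa_e$ have no common factor. Hence no element of $K_\Gamma$ moves exactly one coordinate, and \emph{$K_\Gamma$ acts freely outside codimension two}.

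\subsection{Families of multi-scale differentials}\label{sec:families}
Let $\cX\to B$ be a family of stable pointed curves over a germ $(B,o)$ of a complex space, with central fiber $X$. Let $\Sigma$ be the topological surface obtained by smoothing the nodes of $X$ and removing the marked poles, and let $\gamma_e\subset\Sigma$ be the oriented vanishing cycles.

\begin{df}\label{df:datum}
A \emph{multi-scale datum} on $\cX\to B$ consists of
\begin{itemize}
\item an enhanced level graph $\Gamma$ for $X$;
\item a map $R\colon(B,o)\to(\oT_\Gamma,0)$, the \emph{rescaling ensemble}, which provides functions $s_i,f_e\in\cO_{B,o}$;
\item for each level $i$, a germ $\omega_{(i)}$ of a section of $\omega_\mu$ along $X_{\le i}\setminus X_{>i}$;
\item for each $e\in E^v$ a \emph{prong-matching} $\sigma_e$, a section of the tensor product of the two cotangent lines at the node, defined over the subspace of $B$ where the node persists.
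\end{itemize}
They must satisfy the following conditions.
\begin{enumerate}
\item[(a)] For $j<i$ one has $\omega_{(i)}=s_{j,i}\,\omega_{(j)}$ where both sides are defined.
\item[(b)] The form $\omega_{(i)}$ generates $\omega_\mu$ at all points of $X_{(i)}$ other than vertical nodes.
\item[(c)] Each vertical node has coordinates $u_+u_-=f_e$, with $u_+$ on the upper branch, such that for some $r\in\cO_{B,o}$
\[
\omega_{(\ell(e^+))}=(u_+^{\kappa_e}+f_e^{\kappa_e}r)\frac{du_+}{u_+},\qquad
\omega_{(\ell(e^-))}=-(u_-^{-\kappa_e}+r)\frac{du_-}{u_-},\qquad
\sigma_e=du_+\otimes du_- .
\]
\item[(d)] (GRC) For each level $i$, every linear relation in $H_1(\Sigma,\QQ)$ among the $\gamma_e$ with $\ell(e^-)\le i$ also holds among the periods $\int_{\gamma_e}\omega_{(i)}\in\cO_{B,o}$.
\end{enumerate}
An element $(c,\tau)\in(\CC^*\times T_\Gamma)(\cO_{B,o})$ acts by
\begin{equation}\label{eq:action}
R\mapsto\tau^{-1}R,\qquad \omega_{(i)}\mapsto c\,s_{i,0}(\tau)\,\omega_{(i)},\qquad \sigma_e\mapsto f_e(\tau)^{-1}\sigma_e .
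\end{equation}
A \emph{germ of a family of multi-scale differentials} is an orbit of $T_\Gamma(\cO_{B,o})$. A \emph{projectivized germ} is an orbit of the whole group.
\end{df}

Over a reduced point this is the precise form of Definition~\ref{df:intro}. Note that $\omega_{(0)}$ is a nowhere vanishing section of $\EE$, so a projectivized germ defines a map $[\omega_{(0)}]\colon B\to\PP\EE$.

A datum at $o$ restricts to a germ at each nearby point $q$. The graph $\Gamma_q$ arises by contracting the edges smoothed at $q$ and merging the levels $i$ and $i+1$ whenever $s_i(q)\ne0$. Setting the corresponding $t_i$ equal to $1$ embeds $T_{\Gamma_q}$ in $T_\Gamma$, and the open toric subvariety of $\oT_\Gamma$ where these $s_i$ are invertible is $T_\Gamma\times^{T_{\Gamma_q}}\oT_{\Gamma_q}$. So an element of $T_\Gamma(\cO_{B,q})$, unique up to $T_{\Gamma_q}(\cO_{B,q})$, moves $R$ into $\oT_{\Gamma_q}$, and then the forms of merged levels glue. We will only use that \emph{restriction commutes with pullback and does not change $\omega_{(0)}$}.

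A \emph{family} over a complex space consists of a family of stable pointed curves and a germ at each point of the base, compatible with restriction. Morphisms are morphisms of families of curves that respect the germs. This defines the functor $\MSfun$, the groupoid $\MSgrp$, and the projectivized groupoid $\PP\MSgrp$.

\begin{rem}
In \cite[Section~11]{BCGGM3} the equality $\sigma_e=du_+\otimes du_-$ is spelled out when $f_e^{\kappa_e}\neq0$. At the other nodes it is stated only up to a $\kappa_e$-th root of unity. If $f_e=0$ this root can be absorbed into $u_+$, so the two formulations agree. If $f_e\ne0=f_e^{\kappa_e}$, we read the equality as part of the required compatibility with $R$. This is the functor represented in that paper: the universal families of \cite[Section~13]{BCGGM3} satisfy the equality, and so do all their pullbacks.
\end{rem}

\subsection{Standard facts}\label{sec:facts}
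We use the following three results.

\smallskip
\emph{Kuranishi families} \cite[Chapters~XI and~XII]{ACG}. The analytic stack $\Mbar$ has a compact Hausdorff coarse space and is covered by open substacks $[U/G]$. Here $G$ is finite, and $U$ is an arbitrarily small manifold of dimension $3g-3+n$ whose family of curves is a universal deformation of each of its fibers. The nodes of any fiber have equations $x_ey_e=\phi_e$, where the $\phi_e$ are part of a local coordinate system on $U$.

\smallskip
\emph{Base change} \cite[Chapter~III]{BS}. If a line bundle on a family of stable curves has $H^1=0$ on one fiber, then its direct image is locally free near that point and commutes with arbitrary base change.

\smallskip
\emph{Normalization} \cite{GR}. A map from a normal space to a reduced space lifts uniquely to the normalization if the preimage of the singular locus is nowhere dense. A map between normal germs of equal dimension is an isomorphism if its central fiber is a single point and it is injective off a proper analytic subset, because it is then finite of degree one.

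\smallskip
We always take $U$ so small that its family has a finite set $D$ of disjoint sections with the following properties. They avoid the nodes and marked points, they meet every component of every fiber $X$, and $H^1(X,\cO_X(D))=0$. We put $k=|D|$. We also trivialize the relative cotangent bundle along each $p\in D$, so that differentials have values at $p$.

Finally, let $F_U(B)$ be the set of pairs consisting of a map $B\to U$ and a family of projectivized multi-scale differentials on the pulled-back curves. Thus $F_U=\PP\MSgrp\times_{\Mbar}U$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normal forms at vertical nodes}\label{sec:NF}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Condition (c) refers to coordinates that depend on the differential. In this section we restate it in fixed coordinates, which turns a multi-scale datum into a section of a line bundle.

Let $A=\cO_{B,o}$, and let $\cO=A\{x,y\}/(xy-\phi)$ be the local ring of $\cX$ at a vertical node, with $x$ on the upper branch. Each $h\in\cO$ has a unique expansion
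\begin{equation}\label{eq:expansion}
h=c_0+\sum_{m>0}c_mx^m+\sum_{m>0}c_{-m}y^m,\qquad c_m\in A .
\end{equation}
The dualizing sheaf is generated by $dx/x=-dy/y$, and $dh=(\theta h)\,dx/x$ with $\theta=x\partial_x-y\partial_y$.

\begin{lm}\label{lm:coords}
Let $u_+u_-=f\in A$ be other coordinates at the node, with $u_+$ on the upper branch. Then $u_+=ax$ and $u_-=by$ for units $a,b\in\cO$ with $ab\in A$.
\end{lm}

\begin{proof}
Both $(u_+,u_-)$ and $(x,y)$ are the first Fitting ideal of $\Omega_{\cX/B}$. Intersecting with $A$ gives $(f)=(\phi)$. Modulo $\phi$ we can thus write $u_\pm=\alpha_\pm(x)+\beta_\pm(y)$ without constant terms, where $\alpha_+/x$ and $\beta_-/y$ are units. The equation $0=u_+u_-=\alpha_+\alpha_-+\beta_+\beta_-$ forces $\alpha_-=\beta_+=0$ modulo $\phi$. Since $\phi=xy$, it follows that $u_+=ax$ and $u_-=by$ with units $a,b$.

Expand $ab=\lambda+\alpha(x)+\beta(y)$ as in \eqref{eq:expansion}. From $ab\phi=f\in A$ we get $\phi\alpha=\phi\beta=0$, and hence $y\alpha=x\beta=0$. Replace $a$ by $a-\beta/b$, and afterwards $b$ by $b-\alpha/a$. This changes neither $ax$ nor $by$, and it achieves $ab=\lambda$.
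\end{proof}

\begin{prop}\label{prop:NF}
Write $\kappa=\kappa_e$ and $\omega_\pm=\omega_{(\ell(e^\pm))}$. Condition \textup{(c)} holds at the node $e$ if and only if there are units $\lambda\in A$ and $h\in\cO$ such that
\begin{equation}\label{eq:NF}
f_e=\lambda\phi,\qquad \omega_+=h\,x^\kappa\frac{dx}{x},\qquad
\omega_-=-h\,(\lambda y)^{-\kappa}\frac{dy}{y},\qquad \sigma_e=\lambda\,dx\otimes dy .
\end{equation}
The pair $(\lambda,h)$ is unique, and $\lambda^\kappa$ depends only on $\omega_+$ and $\omega_-$.
\end{prop}

\begin{proof}
Assume (c), and take $a,b$ from Lemma~\ref{lm:coords}. Then \eqref{eq:NF} holds with $\lambda=ab$ and $h=a^\kappa(1+ru_-^\kappa)(1+\theta a/a)$.

Conversely, assume \eqref{eq:NF}. Replacing $y$ by $\lambda y$, we may suppose $\lambda=1$. We look for coordinates $u_+=e^{\alpha}x$ and $u_-=e^{-\alpha}y$ with $\alpha\in\cO$. They satisfy (c) as soon as
\[
h=(e^{\kappa\alpha}+ry^\kappa)(1+\theta\alpha),\qquad\text{that is,}\qquad
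h-ry^\kappa=(\kappa+\theta)\Bigl(\frac{e^{\kappa\alpha}}{\kappa}+ry^\kappa\alpha\Bigr).
\]
The operator $\kappa+\theta$ multiplies the term of index $m$ in \eqref{eq:expansion} by $\kappa+m$. So for $r=c_{-\kappa}$, termwise division gives a convergent solution $F$ of $(\kappa+\theta)F=h-ry^\kappa$. This $F$ is a unit, and $y^\kappa$ vanishes at the node. Hence the implicit function theorem solves $e^{\kappa\alpha}/\kappa+ry^\kappa\alpha=F$ for $\alpha$.

For uniqueness, expand $\omega_\pm$ in Laurent series along the two punctured branches. The coefficient of $x^\kappa\,dx/x$ in $\omega_+$ is the unit $c_0$, and the coefficient of $-y^{-\kappa}\,dy/y$ in $\omega_-$ is $c_0\lambda^{-\kappa}$. This determines $\lambda^\kappa$, and $\sigma_e$ determines $\lambda(o)$. Hence $\lambda$ is determined, and the two Laurent series then give all the $c_m$.
\end{proof}

Now fix $\Gamma$ and coordinates $x_ey_e=\phi_e$ at the nodes, with $y_e$ on the branch of $e^-$. Given units $\lambda=(\lambda_e)_{e\in E^v}$, we define a line bundle $\cL_\lambda$ on $\cX$. On a small neck $\{|x_e|,|y_e|<2\varepsilon\}$ around each vertical node it is trivial. Off the closed necks of radius $\varepsilon$ it is $\omega_\mu$. On the upper and the lower annulus of overlap we identify the section $1$ with
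\[
x_e^{\kappa_e}\frac{dx_e}{x_e}\qquad\text{and}\qquad-(\lambda_ey_e)^{-\kappa_e}\frac{dy_e}{y_e},
\]
respectively.

\begin{cor}\label{cor:triples}
The data with graph $\Gamma$ that satisfy \textup{(a)}, \textup{(b)} and \textup{(c)} correspond bijectively, and compatibly with pullback, to triples $(R,\lambda,\eta)$. Here $R\colon(B,o)\to(\oT_\Gamma,0)$ is a map, the $\lambda_e$ are units with $f_e=\lambda_e\phi_e$, and $\eta$ is a nowhere vanishing section of $\cL_\lambda$.
\end{cor}

\begin{proof}
Given a datum, the forms $\omega_{(i)}$ along $X_{(i)}$ and the units $h_e$ of Proposition~\ref{prop:NF} glue to a section $\eta$. Given a triple, let $h_e$ be the restriction of $\eta$ to the neck of $e$, and put $\sigma_e=\lambda_e\,dx_e\otimes dy_e$. The gluing formulas let us view $\eta$ as a differential along the complement of the vertical nodes in $X$. Define $\omega_{(i)}$ to be $s_{j,i}\,\eta$ along the part of this complement at level $j\le i$. At a vertical node with $\ell(e^+)\le i$ define it to be $s_{\ell(e^+),i}\,h_ex_e^{\kappa_e}dx_e/x_e$. The definitions agree because $s_{\ell(e^-),\ell(e^+)}=(\lambda_ex_ey_e)^{\kappa_e}$. By Proposition~\ref{prop:NF} the two constructions are mutually inverse.
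\end{proof}

In these terms, \eqref{eq:action} multiplies $\lambda_e$ by $f_e(\tau)^{-1}$. In particular $\CC^*\times T_\Gamma$ acts freely on the data over a point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The universal deformation of a multi-scale differential}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The goal of this section is the following local form of the main theorem. We fix $\xi\in F_U(\mathrm{pt})$, lying over $b\in U$, with curve $X$ and enhanced level graph $\Gamma$.

\begin{thm}\label{thm:local}
The functor that assigns to a germ $(B,o)$ the set of germs in $F_U$ with central fiber $\xi$ is represented by a germ $W_\xi$. There is an isomorphism
\[
W_\xi\;\cong\;\bigl(\oT_\Gamma\times\CC^H\times\CC^{\,d-N-H},\,0\bigr)
\]
whose first two components are the rescaling ensemble and the parameters $\phi_e$ of the horizontal nodes.
\end{thm}

In particular $W_\xi$ is normal of dimension $d$, and its locus $W_\xi^\circ$ of smooth curves is dense. For smooth $X$ the theorem recovers the classical fact that $\PP\stratum$ is smooth of dimension $d$.

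\subsection{Auxiliary poles}
Choose a datum representing $\xi$, and let $(0,\lambda^0,\eta^0)$ be its triple. Let $S$ be the germ at $(b,0,\lambda^0)$ of
\[
\{f_e=\lambda_e\phi_e\ \text{ for all } e\in E^v\}\;\subset\;U\times\oT_\Gamma\times(\CC^*)^{E^v}.
\]
Put $Q=(\oT_\Gamma\times\CC^H,0)$. Solving the equations for the vertical $\phi_e$ shows that $S\cong Q\times\CC^{3g-3+n-H}$ as germs.

The family of curves over $S$ carries the line bundle $\cL=\cL_\lambda$, whose restriction to $X$ is trivialized by $\eta^0$. Hence $\pi_*\cL(D)$ is locally free of rank $k+1-g$ and commutes with base change. Let $V$ be the germ of its total space at $\eta^0$. Then
\begin{equation}\label{eq:V}
V\;\cong\;Q\times\CC^{\,2g-2+n+k-H}.
\end{equation}
In particular $V$ is reduced, and smooth curves are dense in it.

By the formulas in the proof of Corollary~\ref{cor:triples}, the universal section over $V$ defines forms $\omega_{(i)}$, which now may have simple poles along $D$. We define holomorphic functions on $V$ as follows.
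\begin{itemize}
\item If $p$ is a point of $D$ or a marked pole, lying at level $i$, then $\rho_p$ is the residue of $\omega_{(i)}$ at $p$.
\item If $e$ is any edge, then $r_e$ is the coefficient of $dy_e/y_e$ in the Laurent series of $\omega_{(\ell(e^-))}$ on a small circle $|y_e|=\mathrm{const}$.
\end{itemize}
We orient $\gamma_e$ like this circle. Then $\int_{\gamma_e}\omega_{(i)}=2\pi\sqrt{-1}\,s_{\ell(e^-),i}\,r_e$ for $i\ge\ell(e^-)$. Cut a smooth fiber along all $\gamma_e$, and apply the residue theorem to $\omega_{(\ell(v))}$ on the piece that corresponds to a vertex $v$. This gives
\begin{equation}\label{eq:RT}
\sum_{p\in X_v}\rho_p\;+\sum_{e\,:\,e^-=v}r_e\;-\sum_{e\,:\,e^+=v}s_{\ell(e^-),\ell(v)}\,r_e\;=\;0 .
\end{equation}
By density, \eqref{eq:RT} holds on all of $V$. It therefore holds after any base change.

\subsection{The global residue condition revisited}
For each level $i$ and each connected component $Y$ of $\Gamma_{>i}$ without marked poles, put
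\begin{equation}\label{eq:C}
C_{Y,i}=\sum_{e\,:\,e^+\in Y,\ \ell(e^-)\le i}s_{\ell(e^-),i}\,r_e .
\end{equation}
Let $I$ be the ideal generated by these functions and by the $\rho_p$ with $p\in D$. Let $\widetilde W\subset V$ be the complex subspace defined by $I$.

\begin{lm}\label{lm:represents}
Maps of germs $(B,o)\to\widetilde W$ correspond to maps $(B,o)\to(U,b)$ together with a multi-scale datum that has graph $\Gamma$ and central fiber $(0,\lambda^0,\eta^0)$.
\end{lm}

\begin{proof}
A map to $V$ consists of a map to $U$, a pair $(R,\lambda)$ with $f_e=\lambda_e\phi_e$, and a section $\eta$ of $\cL_\lambda(D)$, all with the given values at $o$. The section lies in $\cL_\lambda$ exactly when the $\rho_p$ with $p\in D$ pull back to zero. It is then nowhere vanishing, because $\eta^0$ is. By Corollary~\ref{cor:triples} it remains to express condition (d).

The relations among the $\gamma_e$ with $\ell(e^-)\le i$ are spanned by the boundaries of those pieces of $\Sigma$, cut along these curves, that have no marked pole. The pieces correspond to the vertices $v$ of level at most $i$ and to the components $Y$ of $\Gamma_{>i}$. For a vertex, the required equation is $s_{\ell(v),i}$ times \eqref{eq:RT}, so it already holds. For a component $Y$, it is $C_{Y,i}=0$.
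\end{proof}

A \emph{cap of level $i$} is a connected component of $\Gamma_{\ge i}$ that contains a vertex of level $i$ and has no marked pole. Every $Y$ occurring in \eqref{eq:C} is a cap, whose level is that of its lowest vertex. The whole graph $\Gamma$ is a cap exactly when $\delta=1$.

For a cap $Y\ne\Gamma$, let $j(Y)$ be the highest level of a vertex outside $Y$ that is adjacent to $Y$. Then $Y$ is a component of $\Gamma_{>j(Y)}$, and we put $C_Y=C_{Y,j(Y)}$. In each cap $Y$ we also choose a point $p_Y\in D$ on a lowest vertex, and call it \emph{distinguished}. Different caps have different distinguished points.

\begin{lm}\label{lm:generators}
The ideal $I$ is generated by the $k-\delta$ functions
\begin{equation}\label{eq:generators}
\rho_p\quad(p\in D\text{ not distinguished}),\qquad\qquad C_Y\quad(Y\ne\Gamma\text{ a cap}).
\end{equation}
\end{lm}

\begin{proof}
If there are $c$ caps, the list has $(k-c)+(c-\delta)$ members. Each function \eqref{eq:C} is a multiple of one of them, namely $C_{Y,i}=s_{j(Y),i}\,C_Y$.

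Let $Y$ be a cap of level $i$, and sum \eqref{eq:RT} over the vertices of $Y$ at level $i$. The horizontal edges cancel, and we obtain
\begin{equation}\label{eq:key}
\sum_{\substack{p\in D\text{ on }Y\\ \text{at level }i}}\rho_p\;=\;s_{i-1}\,C_{Y,i-1}\;-\;\sum_{Y'}C_{Y',i}.
\end{equation}
Here $Y'$ runs through the components of $\Gamma_{>i}$ contained in $Y$, and the first term on the right is omitted if $Y=\Gamma$. Indeed, the edges leaving level $i$ downward appear in the first term, those arriving at level $i$ from above appear in the second, and those passing from above $i$ to below $i$ appear in both and cancel.

The only distinguished point on the left of \eqref{eq:key} is $p_Y$. So $\rho_{p_Y}$ lies in the ideal generated by \eqref{eq:generators}.
\end{proof}

\begin{exa}
Suppose that $\delta=1$ and that $\Gamma$ has two top vertices, each joined by one edge to a single bottom vertex. By \eqref{eq:RT}, the sums of the $\rho_p$ on the three components are $s_{-1}r_1$, $s_{-1}r_2$ and $-r_1-r_2$. The equations $\rho_p=0$ thus contain the reducible equation $s_{-1}r_1=0$. Lemma~\ref{lm:generators} replaces the three sums by the two functions $r_1$ and $r_2$.
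\end{exa}

\subsection{Transversality}
Let $V_0$ be the fiber of $V$ over $0\in Q$. It is a smooth germ, on which all $s_i$ vanish and all nodes persist. On $V_0$ the left side of \eqref{eq:RT} and the functions $C_Y$ become the linear forms
\[
L_v=\sum_{p\in X_v}\rho_p+\sum_{e^-=v}r_e-\sum_{\substack{e^+=v\\ e\text{ horizontal}}}r_e,
\qquad\qquad
\overline C_Y=\sum_{e^+\in Y,\ \ell(e^-)=j(Y)}r_e .
\]
Let $\cR$ be the vector space of all tuples of complex numbers $(\rho_p,r_e)$ on which every $L_v$ vanishes.

\begin{lm}\label{lm:submersion}
The map $(\rho_p,r_e)\colon V_0\to\cR$ is a submersion at $\eta^0$.
\end{lm}

\begin{proof}
Fix a tuple in $\cR$. Let $\eta_v$ be the form given by $\eta^0$ on the normalization of $X_v$. Since $L_v=0$, this curve has a differential $\zeta_v$ with at most simple poles and with the following residues: $\rho_p$ at each $p$, $r_e$ at each end $e^-$, and $-r_e$ at each horizontal end $e^+$. It is holomorphic elsewhere.

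Consider $\eta_v+t\zeta_v$ on the constant curve over $\CC[t]/(t^2)$. At each pole of $\eta_v$ it has a pole of the same order. Let $q$ be one of the other special points, that is, a marked point with $m_j\ge0$ or the upper end of a vertical node. Near $q$ write $\zeta_v=dF$. The vector field $\vartheta=F/\eta_v$ is holomorphic on a punctured disc around $q$, and the Lie derivative of $\eta_v$ along it is $dF$. So the automorphism $1+t\vartheta$ of the punctured disc pulls $\eta_v$ back to $\eta_v+t\zeta_v$. We use this automorphism to reglue the disc, with its point $q$ and its form $\eta_v$.

After doing so at every such $q$, we have a first-order deformation of each pointed component with a differential whose orders at all special points are unchanged. Rejoin the nodes. The resulting deformation of $X$ is induced by a map to $U$ with all $\phi_e=0$, and we take $R=0$.

At a horizontal node the two residues are opposite. At a vertical node the two forms are $h_+(x_e)\,x_e^{\kappa_e}dx_e/x_e$ and $-h_-(y_e)\,y_e^{-\kappa_e}dy_e/y_e$ with units $h_\pm$. Let $\lambda_e$ be the $\kappa_e$-th root of $h_+(0)/h_-(0)$ that lifts $\lambda^0_e$. Then $h_+$ and $\lambda_e^{\kappa_e}h_-$ glue to a function on the neck. The poles at $D$ occur only in the coefficient of $t$, so it does not matter how the points of $D$ move to first order.

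We have thus constructed a section of $\cL_\lambda(D)$ over $\CC[t]/(t^2)$, that is, a tangent vector to $V_0$. Its image in $\cR$ is the given tuple.
\end{proof}

\begin{lm}\label{lm:independent}
The forms $\rho_p$, for $p\in D$ not distinguished, and $\overline C_Y$, for caps $Y\ne\Gamma$, are linearly independent on $\cR$.
\end{lm}

\begin{proof}
A linear relation on $\cR$ is an identity
\[
\sum_{p\in D}\beta_p\,\rho_p+\sum_{Y\ne\Gamma}\beta_Y\,\overline C_Y=\sum_v\alpha_vL_v
\]
in independent variables $\rho_p,r_e$, where $\beta_p=0$ for distinguished $p$. We also set $\beta_Y=0$ if $Y$ is a component of some $\Gamma_{>i}$ that has a marked pole. Comparing coefficients gives:
\begin{itemize}
\item $\alpha_v=\beta_p$ if $p\in D$ lies on $X_v$, and $\alpha_v=0$ if $X_v$ has a marked pole;
\item $\alpha_{e^-}=\alpha_{e^+}$ if $e$ is horizontal;
\item $\alpha_{e^-}=\beta_Y$ if $e$ is vertical and $Y$ is the component of $\Gamma_{>\ell(e^-)}$ containing $e^+$.
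\end{itemize}

Let $Z$ be a component of $\Gamma_{\ge i}$ with a vertex of level $i$. Consider the $\alpha_v$ for the vertices of $Z$ at level $i$, and the $\beta_Y$ for the components $Y\subset Z$ of $\Gamma_{>i}$. Since $Z$ is connected, all these numbers are equal. One of them is zero, because either $Z$ has a marked pole, or $Z$ is a cap and has its distinguished point at level $i$.

Every vertex $v$ occurs in this way, with $i=\ell(v)$. So does every cap $Y\ne\Gamma$, with $i=j(Y)$. Hence all coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas~\ref{lm:submersion} and~\ref{lm:independent}, the $k-\delta$ generators \eqref{eq:generators} of $I$ have independent differentials on $V_0$. In view of \eqref{eq:V}, the implicit function theorem with parameters in $Q$ gives an isomorphism over $Q$
\[
\widetilde W\;\cong\;Q\times\CC^{\,d+1-H}.
\]

It remains to divide by $\CC^*\times T_\Gamma$. On each level $i$ choose a point $p_i\in D$. The values $\omega_{(i)}(p_i)$ are $N+1$ units on $\widetilde W$. Let $W_\xi\subset\widetilde W$ be the subspace where they are equal to their values at the base point.

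By \eqref{eq:action}, the torus scales these values through an isogeny onto $(\CC^*)^{N+1}$. It also acts freely on the data over a point. Hence a projectivized germ with central fiber $\xi$ has exactly one representative that equals $(0,\lambda^0,\eta^0)$ at $o$ and has constant values $\omega_{(i)}(p_i)$. By Lemma~\ref{lm:represents}, $W_\xi$ represents the functor.

Finally, the germ of the torus at the identity acts on the fiber of $\widetilde W$ over $0\in Q$. So the $N+1$ values have independent differentials on that fiber, and a second application of the implicit function theorem gives $W_\xi\cong Q\times\CC^{\,d-N-H}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The moduli space}\label{sec:global}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now assemble the germs $W_\xi$ into a space that is proper over $U$, and deduce the main theorem.

\subsection{The closure of a graph}
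Let $\Omega_U\subset\PP\EE|_U$ be the pullback of $\PP\stratum$, a manifold of dimension $d$. Its closure $I_U$ is the pullback of the IVC. It is analytic because the stratum is algebraic, and $\Omega_U$ is the part of $I_U$ over smooth curves. Consider the map
\begin{equation}\label{eq:ratios}
\Omega_U\to(\PP^1)^{D\times D},\qquad [\omega]\mapsto\bigl([\omega(p):\omega(p')]\bigr)_{p,p'\in D}.
\end{equation}
The evaluations are linear forms on $\EE$, so this map is meromorphic on $I_U$. The closure $Z_U$ of its graph in $\PP\EE|_U\times(\PP^1)^{D\times D}$ is therefore analytic.

Let $M_U$ be the normalization of $Z_U$. It is a normal Hausdorff space of pure dimension $d$, and it is proper over $U$. Its part over smooth curves is $\Omega_U$, which is dense.

\begin{thm}\label{thm:represent}
The space $M_U$ represents $F_U$, and its projection to $\PP\EE$ is the map $[\omega_{(0)}]$.
\end{thm}

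The proof requires two lemmas.

\begin{lm}\label{lm:chart}
For each $\xi\in F_U(\mathrm{pt})$ the map $[\omega_{(0)}]\colon W_\xi\to\PP\EE$ lifts to an isomorphism $\iota_\xi$ from $W_\xi$ onto the germ of $M_U$ at some point $m(\xi)$.
\end{lm}

\begin{proof}
The map $[\omega_{(0)}]$ sends the dense subset $W_\xi^\circ$ to $\Omega_U$. If $i$ is the higher of the levels of $p$ and $p'$, then $[\omega_{(i)}(p):\omega_{(i)}(p')]$ extends the corresponding ratio \eqref{eq:ratios} to all of $W_\xi$. We obtain a map $W_\xi\to Z_U$, which lifts to $M_U$ because $W_\xi$ is normal. By Section~\ref{sec:facts} it suffices to show that two points $w,w'$ near the base point with the same image in $Z_U$ are equal, in the following two cases.

Suppose $w\in W_\xi^\circ$. The image determines the point of $U$ and the line $[\omega_{(0)}]$. Since the values $\omega_{(i)}(p_i)$ are fixed, it determines all $\omega_{(i)}$ and all $s_i$. The Laurent coefficients used in Proposition~\ref{prop:NF} then determine $\lambda_e^{\kappa_e}$, and hence $\lambda_e$, which is close to $\lambda_e^0$. This determines $f_e=\lambda_e\phi_e$, and so the point $R=(s_i,f_e)$ of $T_\Gamma$. Thus $w'=w$.

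Suppose $w$ is the base point. Then the curve over $w'$ is $X$. The ratio of the values at $p_i$ and $p_{i+1}$ is a nonzero constant times $s_i$. So all $s_i$ vanish at $w'$, and $R(w')=0$. On each component of level $i$, the forms $\omega_{(i)}$ at $w$ and $w'$ have the same divisor. They also have the same value at a point of $D$, since the ratio of this value to $\omega_{(i)}(p_i)$ is recorded in $Z_U$. So the forms agree, and as before so do the $\lambda_e$. Thus $w'=w$.
\end{proof}

\subsection{Limits along discs}

\begin{lm}\label{lm:disc}
Let $(\Delta,0)\to\PP\EE|_U$ be a germ of a holomorphic disc that maps $\Delta\setminus\{0\}$ to $\Omega_U$. Then it is the map $[\omega_{(0)}]$ of exactly one projectivized germ over $(\Delta,0)$.
\end{lm}

\begin{proof}
Let $t$ be the coordinate on $\Delta$, and lift the disc to a section $\omega$ of $\EE$ that is nonzero at $t=0$. The total space $\cX$ is a normal surface with reduced central fiber. As a section of $\omega_\mu$, the form $\omega$ has a divisor $\sum_v\nu_vX_v$ with $\min\nu_v=0$. List the values of the $\nu_v$ as $0=\nu_{(0)}<\nu_{(-1)}<\dots<\nu_{(-N)}$, and define $\ell$ by $\nu_v=\nu_{(\ell(v))}$.

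At a node $e$ choose coordinates $xy=t^{c_e}$, with $x$ on the branch of $e^+$. The function $t^{-\nu_{e^+}}\omega/(dx/x)$ has as its divisor $\nu_{e^-}-\nu_{e^+}$ times the branch of $e^-$. This branch has order $c_e$ in the local class group of the singularity, and $c_e$ times it is the divisor of $x$. Hence $\nu_{e^-}-\nu_{e^+}=\kappa_ec_e$ for an integer $\kappa_e\ge0$, which is positive exactly for vertical $e$, and
\[
t^{-\nu_{e^+}}\omega=h\,x^{\kappa_e}\frac{dx}{x},\qquad
t^{-\nu_{e^-}}\omega=-h\,y^{-\kappa_e}\frac{dy}{y}
\]
with a unit $h$. We put
\[
\omega_{(i)}=t^{-\nu_{(i)}}\omega,\qquad s_i=t^{\nu_{(i)}-\nu_{(i+1)}},\qquad f_e=t^{c_e},\qquad \sigma_e=dx\otimes dy .
\]
The map $t\mapsto(s_i,f_e)$ is a homomorphism from the connected group $\CC^*$ to the group \eqref{eq:torus}. So it lands in $T_\Gamma$, and it extends to a map $R\colon(\Delta,0)\to(\oT_\Gamma,0)$. Conditions (a) and (b) hold by construction, and (c) holds by Proposition~\ref{prop:NF}. Condition (d) holds for $t\ne0$ by Stokes' theorem, and hence identically. This proves existence.

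Consider any other solution, scaled so that $\omega_{(0)}=\omega$. By (a) and (b), $\nu_v$ is the vanishing order of $s_{\ell(v),0}$. So the levels and the orders of the $s_i$ are those found above. The order of $f_e$ is $c_e$, so the $\kappa_e$ agree as well. On the punctured disc, the quotient of the two rescaling ensembles is a map to $T_\Gamma$ whose coordinates extend to units. It is therefore an element of $T_\Gamma(\cO_{\Delta,0})$. After acting by it, the two solutions have the same $R$. They then have the same $\omega_{(i)}=\omega/s_{i,0}$ and the same $\lambda_e=f_e/t^{c_e}$, hence also the same $\sigma_e$.
\end{proof}

\subsection{The universal property}

\begin{proof}[Proof of Theorem~\ref{thm:represent}]
To a germ $\mathbf x$ in $F_U$ over $(B,o)$ with central fiber $\xi$ we assign the composition
\[
\Phi(\mathbf x)\colon\ (B,o)\longrightarrow W_\xi\xrightarrow{\ \iota_\xi\ }M_U .
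\]
This assignment commutes with pullback, and $\Phi(\mathbf x)$ lifts $[\omega_{(0)}]$. We use the following observation twice. If $B$ is reduced and smooth curves are dense in it, then a map $B\to\PP\EE$ has at most one lift to $M_U$, because $M_U\to I_U$ is an isomorphism over $\Omega_U$.

We first show that $\xi\mapsto m(\xi)$ is a bijection onto $M_U$. Given $m\in M_U$, choose a germ of a disc $\gamma\colon(\Delta,0)\to(M_U,m)$ that maps the punctured disc to $\Omega_U$. By Lemma~\ref{lm:disc} and the observation, there is exactly one $\mathbf x$ with $\Phi(\mathbf x)=\gamma$. On the other hand, by Lemma~\ref{lm:chart} such $\mathbf x$ correspond bijectively to the $\xi$ with $m(\xi)=m$, through the maps $\iota_\xi^{-1}\circ\gamma$. So there is exactly one such $\xi$.

Together with Theorem~\ref{thm:local} and Lemma~\ref{lm:chart}, this shows that for every $(B,o)$ the map $\Phi$ is a bijection from germs in $F_U$ to germs of maps to $M_U$.

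It remains to see that $\Phi$ commutes with restriction to nearby points. Restriction commutes with pullback, so it suffices to treat the universal germ over $W_\xi$. Let $\mathbf x_w$ be its restriction to a nearby point $w$. Both $\Phi(\mathbf x_w)$ and the germ of $\iota_\xi$ at $w$ lift $[\omega_{(0)}]$, so they agree by the observation. Hence compatible collections of germs over a complex space $B$ correspond bijectively to maps $B\to M_U$.
\end{proof}

\subsection{The orbifold structure and the proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The coarse space.} By Theorem~\ref{thm:represent}, the part of $\PP\MSgrp$ over $[U/G]$ is $[M_U/G]$. An unprojectivized family is a projectivized one together with a lift of $[\omega_{(0)}]$ to a nowhere vanishing section of $\EE$. So the corresponding part of $\MSgrp$ is $[M_U^\times/G]$, where $M_U^\times\to M_U$ is the pullback of the tautological $\CC^*$-bundle over $\PP\EE$.

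The quotient of a complex space by a finite group is a categorical quotient, and its formation commutes with passing to invariant open subsets. Therefore $M_U/G$ and $M_U^\times/G$ are coarse moduli spaces for the families lying over $U/G$, and they remain so over every open subset of $U/G$. By uniqueness they glue to coarse moduli spaces $M$ and $M^\times$ for $\PP\MSfun$ and $\MSfun$.

The map from $M$ to the coarse space of $\Mbar$ is separated and proper, since this is true of each $M_U\to U$. Thus $M$ is compact and Hausdorff. Likewise $M^\times$ is Hausdorff, and $M^\times/\CC^*=M$.

\smallskip
\emph{The orbifold.} By Theorems~\ref{thm:local} and~\ref{thm:represent}, the spaces $M_U$ are covered by open sets $\mathbb B/K_\Gamma$, where $\mathbb B\subset\CC^d$ is a ball and $K_\Gamma$ acts on the coordinates $t_i$. By Section~\ref{sec:tori} this action is free outside codimension two. Let $A_0$ be the disjoint union of such balls covering $\PP\MSgrp$, and let $A_1$ be the normalization of $A_0\times_{\PP\MSgrp}A_0$.

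Locally this fiber product has the form $\mathbb B\times_{M_U}\mathbb B'$. Smooth curves are dense in it, because quotient maps by finite groups are open. So each projection $A_1\to A_0$ is locally a finite branched cover of a ball, unbranched outside codimension two. The complement of an analytic set of codimension two in a ball is simply connected, and $A_1$ is normal. Hence the projections are local isomorphisms. The groupoid operations lift to the normalization. The map $A_1\to A_0\times A_0$ is proper, since $\PP\MSgrp$ is separated by the previous step.

Thus $A_1\rightrightarrows A_0$ is a proper \'etale groupoid of complex manifolds, that is, a complex orbifold. We call it $\PP\LMS$. Its underlying complex space is $M$. It agrees with $\PP\MSgrp$ wherever the $K_\Gamma$ act freely, in particular over smooth curves, where it is $\PP\stratum$. We define $\LMS$ to be the pullback to it of the tautological $\CC^*$-bundle.

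\smallskip
\emph{The five properties.} In a chart $\mathbb B$ the locus of singular curves is
\[
\Bigl\{\,t_{-1}\cdots t_{-N}\prod_{e\text{ horizontal}}\phi_e=0\,\Bigr\},
\]
and by Theorem~\ref{thm:local} the $N+H$ factors are part of a coordinate system. This proves (1) and (2). The space underlying $\LMS$ is $M^\times$, so (3) and (4) were shown in the first step. Finally, $[\omega_{(0)}]\colon M_U\to I_U$ lifts uniquely to the normalization of $I_U$, because $M_U$ is normal and $\Omega_U$ is dense in it. By uniqueness these lifts are $G$-equivariant and glue, and the same holds for the $\CC^*$-bundles. This proves~(5).
\end{proof}

\begin{rem}
The map $M_U\to I_U$ is proper with dense image, hence surjective. So the points of the IVC are exactly the top-level forms of multi-scale differentials. This is the main theorem of \cite{BCGGM1}, which the argument thus reproves.
\end{rem}

\end{document}
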